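# First-order transition of hard-core bosons on the π-0 railroad-trestle ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons on the railroad-trestle (RRT) ladder with alternating π and 0 fluxes, near the point where two minima of the dispersion cross. For every leg asymmetry that allows such a crossing, we prove that it is the end point of a line of first-order transitions at nonzero density. The filling jumps across this line, and no homogeneous ground state puts comparable populations into both minima. We obtain the line and the jump in closed form to leading order. The proof combines a lower bound on the energy of a domain wall with a construction that mirrors pieces of a ground state at small cost. For the sawtooth chain we show that the transition at the flat band is of first order at all fillings below 1/4.

## I. INTRODUCTION

Geometric frustration can give a lattice band several minima, or valleys, and the interactions then decide how bosons share them. The zig-zag ladder is the standard one-dimensional example, and lattice shaking has made frustrated hopping available in cold-atom experiments [1]. When two valleys are related by symmetry, the dilute gas either selects one and becomes chiral, or fills both and forms a two-component superfluid (2SF) [2,3].

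Greschner and Mishra [4] extended this picture to the RRT ladder, whose legs have different hoppings. In the π-0 case their DMRG calculations show two single-component superfluids, SF$_0$ and SF$_{\pi/2}$, with a 2SF region between them. Their dilute-limit analysis treats only the fully frustrated case. For the sawtooth chain they left the order of the SF$_0$–SF$_{\pi/2}$ transition open.

In the π-0 case the valleys have different masses, so the closest earlier work concerns mixtures. Segregation has been proved for the Falicov-Kimball model and the strongly asymmetric Hubbard model [5]. Cui and Ho [6] showed that a large mass ratio separates repulsive fermions, and computed the coexistence line of the fully separated state. A variational argument suggests that any asymmetry suffices in one dimension at strong repulsion [7]. In all these models each species is conserved. Rigorous low-density energy expansions are also known for equal masses [8], but such expansions cannot establish a discontinuity at fixed density.

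Here we prove such a discontinuity for the π-0 ladder itself, where the valley populations are not conserved and the mass ratio can be arbitrarily close to one. The mirroring step is modelled on chessboard estimates and forbidden-gap arguments [9], but does not use reflection positivity.

## II. MODEL

With the inter-leg hopping as energy unit, the Hamiltonian is

$$H=-\sum_i\big(a_i^\dagger b_i+b_i^\dagger a_{i+1}+t_2a_i^\dagger a_{i+1}+t_3b_i^\dagger b_{i+1}+\text{H.c.}\big),\tag{1}$$

where $a_i,b_i$ are hard-core bosons on legs A and B. We write $\tau=-t_2>0$ and $\delta=t_3/t_2$. The filling $n$ is the particle number per site. Except in Sec. V we fix $-1<\delta<0$.

The rest of this section describes the spectrum and states the main result. Section III treats impenetrable particles in the continuum, Sec. IV the π-0 ladder and Sec. V the sawtooth chain. Section VI concludes.

### A. Single particle spectrum

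Completing squares gives

$$H+2\tau N=H_0+\Delta N_B,\qquad H_0=\sum_i(A_i^\dagger A_i+B_i^\dagger B_i),\tag{2}$$

where $N_B$ counts the particles on leg B and

$$A_i=\sqrt\tau\,(a_i+a_{i+1}-b_i/\tau),\quad B_i=\sqrt{\tau|\delta|}\,(b_{i+1}-b_i),\quad \Delta=2\tau(1+\delta)-1/\tau .$$

$H_0$ has two one-particle zero modes. Their amplitudes on $(a_i,b_i)$ are $u_0=(1,2\tau)$ and $u_\pi=((-1)^i,0)$. The label $s\in\{0,\pi\}$ is the momentum per unit cell, so $u_\pi$ is the SF$_{\pi/2}$ minimum of Ref. [4].

The minima cross where $\Delta=0$, at $\tau_c=[2(1+\delta)]^{-1/2}$. For $\delta\le-1$ they never cross. At $\tau=\tau_c$ the dispersion near minimum $s$ is $\kappa_sk^2$, as derived in Sec. IV A, with

$$\kappa_0=\frac{4\tau^3|\delta|}{1+4\tau^2}=\frac{2\tau_c|\delta|}{3+\delta},\qquad \kappa_\pi=\frac{4\tau^3|\delta|}{1+4\tau^2|\delta|}=\frac{2\tau_c|\delta|}{1-\delta}.\tag{3}$$

Put $\sigma_s=\kappa_s^{1/3}$, so that $\sigma_0<\sigma_\pi$.

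The weight of $u_0$ on leg B is $z=4\tau^2/(1+4\tau^2)$. For $\tau>\tau_c$ define $\varepsilon$ and $\nu$ by

$$\varepsilon^2=z\Delta,\qquad \mu=-2\tau+\varepsilon^2\nu .$$

Then

$$H-\mu N=H_0-\varepsilon^2v,\qquad v=\nu_0N_B/z+\nu_\pi(N-N_B/z),\tag{4}$$

with $\nu_0=\nu-1$ and $\nu_\pi=\nu$. A Tonks-Girardeau gas [10] in valley $s$ has pressure $\varepsilon^3p_s$ and density $\varepsilon\rho_s$ per cell, where

$$p_s=\frac{2}{3\pi}\frac{(\nu_s)_+^{3/2}}{\sqrt{\kappa_s}},\qquad \rho_s=\frac1\pi\sqrt{\frac{(\nu_s)_+}{\kappa_s}} .$$

We set $p=\max(p_0,p_\pi)$. The two pressures agree at $\nu_c=\sigma_\pi/(\sigma_\pi-\sigma_0)$.

### B. Valley densities and the transition

Group the cells into blocks of four, labelled by $j$. Let $n_j^s$ project onto the *valley state* in which block $j$ holds exactly one particle, in the mode $u_s$ restricted to the block. The two projectors are orthogonal.

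A *ground state* is a state of the infinite ladder that is invariant under block translations and minimizes the energy per block of (4). We call this minimum $e$. The extreme ground states are ergodic, meaning that spatial averages converge in mean square [11]. They represent the homogeneous phases.

**Theorem 1.** Let $-1<\delta<0$.

(a) Let $\vartheta>0$, and let $\nu$ range over a compact subset of $(0,\infty)$. For all small enough $\varepsilon$, no ergodic ground state has both $\langle n_j^0\rangle\ge\vartheta\varepsilon$ and $\langle n_j^\pi\rangle\ge\vartheta\varepsilon$.

(b) There is $\tau_1>\tau_c$ such that, for every $\tau\in(\tau_c,\tau_1)$, the filling jumps from $n_-$ to $n_+>n_-$ at a value $\nu=\nu_*(\tau)$. As $\tau\to\tau_c$,

$$\nu_*\to\nu_c,\qquad \frac{n_-}{\varepsilon}\to\frac{1}{2\pi\sigma_\pi\sqrt{\sigma_\pi-\sigma_0}},\qquad \frac{n_+}{n_-}\to\Big(\frac{3+\delta}{1-\delta}\Big)^{1/3}.\tag{5}$$

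At fixed $\nu$, the ratio $n/\varepsilon$ tends to $\rho_\pi/2$ if $0<\nu<\nu_c$, and to $\rho_0/2$ if $\nu>\nu_c$.

For $\delta=-1/2$, the value studied in Ref. [4], we have $\tau_c=1$ and $\nu_c\approx6.39$. To leading order, $n_-\approx0.623\sqrt{\tau-1}$ and $n_+\approx0.739\sqrt{\tau-1}$.

Below, $C$ and $c$ denote positive constants that depend only on $\delta$ and the range of $\nu$. Subscripts indicate any further dependence.

## III. LIMIT OF IMPENETRABLE PARTICLES

Consider $M\ge3$ ordered particles on a ring of length $R$. Their configuration space is the convex set $\Omega=\{x_1<\dots<x_M<x_1+R\}$. For normalized $\psi\in H_0^1(\Omega)$ put

$$T=\sum_i\sigma_i^3\|\partial_i\psi\|^2,\qquad \bar\sigma=\frac1M\sum_i\sigma_i,\qquad \lambda=\frac{\pi^2M(M^2-1)}{3R^2}.$$

A *wall* is an index $j$, taken cyclically, with $\sigma_j\ne\sigma_{j+1}$. Let $W$ be the number of walls.

**Theorem 2.** (a) For all $\sigma_i>0$, we have $T\ge\lambda\bar\sigma^3$.

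(b) If every $\sigma_i$ equals $\sigma_0$ or $\sigma_\pi$, and $M$ exceeds a constant $M_0$, then $T\ge\lambda\bar\sigma^3+c(M/R)^2W$.

The proof averages the $M$ cyclic relabellings of the state. Averaging coupled copies is the idea behind Borell's proofs of Brunn-Minkowski inequalities [12].

### A. Averaging over relabellings

It suffices to treat real, smooth $\psi$ of compact support. Let $X$ have density $\psi^2$ and set $\zeta=\nabla\psi/\psi$. Then $\mathbb E\zeta_i^2=\|\partial_i\psi\|^2$ and $\mathbb E\,\partial_if=-2\mathbb E f\zeta_i$.

The map $Sx=(x_2,\dots,x_M,x_1+R)$ preserves $\Omega$. For $0\le m<M$, let $X^m$ have the law of $S^mX$. Let $\zeta^m$ be the corresponding field evaluated at $X^m$, and put $\sigma^m_j=\sigma_{j+m}$.

The free-fermion ground state is $e^\Lambda$, where

$$\Lambda=\sum_{i<j}\ln\sin\frac{\pi(x_j-x_i)}R,\qquad -\operatorname{tr}\Lambda''=\lambda+|\nabla\Lambda|^2.$$

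**Lemma 1.** There is a joint law of $X^0,\dots,X^{M-1}$, with average $\bar X$, such that for all vectors $V^0,\dots,V^{M-1}$ with average $\bar V$,

$$-\mathbb E\,\bar V\cdot\Lambda''(\bar X)\bar V\le\frac2M\sum_m\mathbb E\,[V^m\cdot\nabla\Lambda(\bar X)]\,[V^m\cdot\zeta^m].\tag{6}$$

The law can be chosen invariant under the relabelling $X^m\to SX^{m-1}$, $X^0\to SX^{M-1}-R(1,\dots,1)$.

*Proof.* $\Lambda$ is smooth on the convex hull of the supports. Extend it from a neighbourhood of that hull to a smooth function of compact support.

We use Theorem 4.3 of Ref. [13]. Given probability measures and a bounded function $F$ on their product, there are bounded functions $f_m$ such that the weight $\exp(\sum_mf_m-F)$ leaves all marginals of the product measure unchanged. For $t>0$ this yields a joint law with weight $e^{G/t}$, where

$$G=\sum_mf_m(x^m)-\Lambda(\bar x).$$

The marginal conditions express $e^{-f_m/t}$ as an integral of a smooth kernel. So $f_m$ is smooth, and differentiating gives

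$$\nabla f_m(X^m)=M^{-1}\,\mathbb E[\nabla\Lambda(\bar X)\mid X^m].$$

Put $\partial=\sum_mV^m\cdot\nabla_m$ and $Z=\sum_mV^m\cdot\zeta^m$. Integration by parts gives

$$\mathbb E\,\partial^2G=-\mathbb E[(\partial G)^2/t+2Z\,\partial G]\le t\,\mathbb EZ^2 .$$

On the other hand, $\partial^2G=\sum_mV^m\cdot f_m''V^m-\bar V\cdot\Lambda''\bar V$, and

$$\mathbb E\,V^m\cdot f_m''V^m=-\frac2M\,\mathbb E[V^m\cdot\nabla\Lambda(\bar X)][V^m\cdot\zeta^m].$$

This proves (6) with an error $t\,\mathbb EZ^2$.

Let $t\to0$ along a weakly convergent subsequence. The marginals are fixed and each $\zeta^m$ is square integrable, so the expectations converge. Finally, average over the relabellings, which map the family of inequalities (6) to itself. ∎

*Proof of Theorem 2(a).* Define

$$\xi=\bar\sigma\nabla\Lambda(\bar X),\quad \beta^m=\sigma^m\zeta^m,\quad \eta^m=\beta^m-\xi,\quad \mathsf G=-\bar\sigma^2\,\mathbb E\Lambda''(\bar X),$$

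where products such as $\sigma^m\zeta^m$ are componentwise. Inequality (6) with $V^m=\sigma^mV$ says that

$$\mathsf M(V)=\frac{2}{M\bar\sigma}\sum_m\mathbb E(\sigma^mV\cdot\xi)(V\cdot\beta^m)-V\cdot\mathsf GV\ \ge0 .\tag{7}$$

Take the trace, using $\operatorname{tr}\mathsf G=\lambda\bar\sigma^2+\mathbb E|\xi|^2$ and $2\xi_j\beta_j^m=\xi_j^2+(\beta_j^m)^2-(\eta_j^m)^2$. The result is

$$\operatorname{tr}\mathsf M+\frac1{M\bar\sigma}\sum_{m,j}\sigma^m_j\,\mathbb E(\eta^m_j)^2=\frac{T-\lambda\bar\sigma^3}{\bar\sigma}.\tag{8}$$

The left side is nonnegative. ∎

### B. Energy of a domain wall

*Proof of Theorem 2(b).* Rescale to $R=M$, and put $\mathcal D=T-\lambda\bar\sigma^3$ and $d=\mathcal D/M$. We may assume that $\mathcal D\le W$ and that $d$ is below a small constant, since otherwise the claim holds. Let $r_j$ be the distance from particle $j$ to the next.

We first show that $r_j$ is not large at most walls. Split $\psi$ by a smooth quadratic partition of unity, according to whether $r_j<2r_*$ or $r_j>r_*$ at each wall. This costs at most $CW/r_*^2$.

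A component in which $w$ of these distances exceed $r_*$ can be translated, piece by piece, onto a ring of length $M-wr_*$. By (a), its normalized energy is at least $\lambda\bar\sigma^3+cwr_*$. Hence

$$cr_*\sum_{\text{walls}}\mathbb P(r_j\ge2r_*)\le\mathcal D+CW/r_*^2 .$$

For a large constant $r_*$, at least $W/2$ walls therefore satisfy $\mathbb P(r_j\le2r_*)\ge1/2$.

Next we bound $\mathsf G$. By the relabelling symmetry, $\mathsf M$ and $\mathsf G$ are circulant, and $\mathbb E(\eta_j^m)^2$ depends only on $j+m$. Equation (8) then gives

$$\mathsf M_{jj}\le Cd,\qquad \frac1M\sum_m\mathbb E(\eta_j^m)^2\le Cd,\qquad \sum_j\mathbb E(\eta^0_j)^2\le C\mathcal D .$$

It follows that $\mathbb E\xi_j^2\le C$ and $\mathsf G_{jj}\le C$. We have $V\cdot\mathsf GV=\sum_{i<j}g_{ij}(V_i-V_j)^2$ with

$$g_{ij}=\bar\sigma^2\,\mathbb E\,\frac{(\pi/M)^2}{\sin^2[\pi(\bar X_j-\bar X_i)/M]} .$$

In particular $\mathbb E\,r_j(\bar X)^{-2}\le C$. A sum $y$ of $k$ distances $r_l$ obeys $y^{-2}\le k^{-3}\sum r_l^{-2}$. Applying this to both arcs between $i$ and $j$ gives $g_{ij}\le C/|i-j|^2$, where $|i-j|$ is the cyclic distance.

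Now take one of the $W/2$ walls $j$, suppose $M\ge4K$, and set

$$V_i=\Big(1-\frac{\ln\max(|i-j|,1)}{\ln K}\Big)_+ .$$

This is the usual logarithmic cutoff, for which $\sum_{i\neq l}(V_i-V_l)^2/|i-l|^2\le C/\ln K$. Substituting $\beta^m=\xi+\eta^m$ in (7) gives $\mathbb E(V\cdot\xi)^2\le C/\ln K+C_K\sqrt d$. Therefore

$$\|\sigma V\cdot\nabla\psi\|^2=\mathbb E(V\cdot\beta^0)^2\le\frac C{\ln K}+C_K\sqrt d+C_K\sum_{|i-j|\le K}\mathbb E(\eta_i^0)^2 .\tag{9}$$

Since $V_j=V_{j+1}=1$, the shift $x\to x+t\sigma V$ changes $r_j$ by $t(\sigma_{j+1}-\sigma_j)$. Choose $t$ so that this change is $-2r_*$. The shifted function vanishes wherever $r_j\le2r_*$, so

$$\tfrac12\le\|\psi(\cdot+t\sigma V)-\psi\|^2\le t^2\|\sigma V\cdot\nabla\psi\|^2 .$$

The left side of (9) is thus at least $(\sigma_\pi-\sigma_0)^2/8r_*^2$. Choose $K$ large and then $d$ small, so that the last term of (9) must supply half of this. Summing over the walls gives $W\le C\mathcal D$. ∎

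## IV. THE π-0 CASE

Write $H_0=\sum_jh_j$. Here $h_j\ge0$ consists of the squares linking blocks $j$ and $j+1$, and half of the squares inside each of them. Let $\Pi_j$ project onto two or more particles in these two blocks.

The kernel of $h_j$ is spanned by the vacuum and the one-particle states $u_0,u_\pi$. Indeed, an $N$-particle kernel vector is a polynomial of degree $N$ in the two modes. The hard-core constraint on a B site, an even A site and an odd A site makes its second derivative vanish in three distinct directions. So the polynomial vanishes if $N\ge2$.

Consequently $h_j\ge\gamma\Pi_j$ for a constant $\gamma>0$. More generally, any Hermitian operator on the two blocks that annihilates this kernel is bounded by a multiple of $h_j$.

An interval $I$ of $|I|$ consecutive indices has *length* $\ell=4\varepsilon|I|$. All lengths are measured in this unit and rounded to whole blocks. We use the following notation.

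- $H_I$ and $\Pi_I$ are the sums of $h_j$ and $\Pi_j$ over $I$.
- $N_I$ is the particle number in the blocks on which $H_I$ acts.
- $W_I$ is the number of changes of valley along $I$, counting only blocks in valley states.

With $v_j$ the part of $v$ in block $j$, the *excess energy* is

$$\mathcal E_I=\varepsilon^{-2}\sum_{j\in I}(h_j-\varepsilon^2v_j-e).$$

### A. Dilute limit

**Lemma 2.** Let $(\nu_0,\nu_\pi)$ vary independently in a compact set with $\nu_\pi>0$. Fix $B$ and $L$. For small $\varepsilon$ and every interval with $\ell\ge1$:

(a) $e=-4\varepsilon^3(p+o(1))$.

(b) $\varepsilon^{-2}H_I\ge BN_I-C_B\ell$.

(c) If $\ell\le L$, then $\mathcal E_I\ge-C+c\,(W_I+\varepsilon^{-2}\Pi_I)$, with $C$ and $c$ independent of $L$.

(d) $\mathcal E_I\ge-C$.

*Proof. Upper bound in (a).* Map a smooth envelope $f$ to the lattice function

$$a_l=e^{isl}f(\varepsilon l),\qquad b_l=\gamma_s(a_l+a_{l+1}),\qquad \gamma_0=\tau,\quad\gamma_\pi=\frac{\tau}{1+4\tau^2|\delta|}.$$

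By (2), its normalized $H_0$ energy is $\varepsilon^2(\kappa_s\|f'\|^2/\|f\|^2+o(1))$. Its expectation of $v$ tends to $\nu_s$.

Apply this map in each variable to a smooth approximation of the Tonks-Girardeau ground state in a long box, supported away from collisions and from the ends. Repeat the box periodically. Letting $\varepsilon\to0$ and then the box length grow gives $e\le-4\varepsilon^3(p-o(1))$.

*Fixed particle number.* Let $\varepsilon\to0$ and $\ell\to R\geq1$, and take $M$-particle states on $I$ with $\langle H_I\rangle=O(\varepsilon^2)$.

The one-particle form of $h_j$ dominates the weight outside the two block modes. It also dominates the differences of the mode amplitudes between neighbouring blocks. So the weight outside the modes is $O(\varepsilon^2)$, and the rescaled, interpolated amplitudes are bounded in $H^1((0,R)^M)$.

A subsequence converges weakly in $H^1$ and strongly in $L^2$. On the ordered sector the limit is a family $\phi_{\mathbf s}$ of total norm one, labelled by valley sequences $\mathbf s$. Configurations with two particles in equal or adjacent blocks have weight $O(\varepsilon^2)$. Hence $\phi_{\mathbf s}$ has zero trace on $x_i=x_{i+1}$. The expectations of $\sum_{j\in I}v_j$ and $W_I$ converge to the averages of $\sum_i\nu_{s_i}$ and of the number of walls in $\mathbf s$.

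To obtain the sharp kinetic constants, consider one particle and an even cell $l$. Put $g_l=a_l-b_l/2\tau$ and $y=b_{l+2}-2b_{l+1}+b_l$. The four squares with indices $l$ and $l+1$ sum to at least

$$\frac\tau2\Big|g_{l+2}-g_l+\frac y{2\tau}\Big|^2+\frac{\tau|\delta|}2\big(|b_{l+2}-b_l|^2+|y|^2\big).$$

Minimizing over $y$ gives the lower bound

$$\tfrac12\kappa_0|f_{l+2}-f_l|^2+\tfrac12\kappa_\pi|g_{l+2}-g_l|^2,\qquad f_l=b_l/\sqrt z .$$

The envelopes $f$ and $g$ have the same $L^2$ limits as the two mode amplitudes. Use this bound for each particle, with the other particles projected onto the block modes.

The operator $H_I-\gamma\Pi_I/2$ dominates both $H_I/2$ and $\sum_jh_j(1-\Pi_j)$. The latter contains the full kinetic energy away from collisions. Weak lower semicontinuity therefore gives

$$\liminf\ \varepsilon^{-2}\Big\langle H_I-\frac\gamma2\Pi_I\Big\rangle\ge\sum_{\mathbf s}\sum_i\kappa_{s_i}\|\partial_i\phi_{\mathbf s}\|^2 .\tag{10}$$

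Now freeze $x_1$ and $x_M$. The other $M'=M-2$ particles lie in a Dirichlet box shorter than $R$, so Theorem 2 applies to them.

*Part (b).* For $1\le\ell\le2$, the lowest $M$-particle energy $E(M)$ of $\varepsilon^{-2}H_I$ thus has lower limit at least $cM^3$ when $M$ is large. Dropping the constraint between groups of particles gives $E(N)\ge\lfloor N/M\rfloor E(M)$. Choosing $M$ large proves (b) for these lengths. Longer intervals can be subdivided.

*Part (c).* By (b), and since $W_I\le N_I$, only finitely many particle numbers matter at fixed $L$. So we may use (10).

Let $\Sigma$ be the sum of $\sigma_{s_i}$ over the inner particles, and let $\Theta=\max_s\nu_s/\sigma_s$. Then

$$\lambda\bar\sigma^3-\sum_i\nu_{s_i}\ \ge\ \frac{\pi^2\Sigma^3}{3R^2}-\Big(\Theta+\frac C{R^2}\Big)\Sigma-C\ \ge\ -pR-C,$$

where we minimized over $\Sigma$ and used $p=2\Theta^{3/2}/3\pi$.

Fix a small constant $c_0$. If $M'>\max(M_0,c_0R)$, Theorem 2(b) adds at least $c(W-2)$ to this bound. Otherwise drop the kinetic energy and use $-\sum_i\nu_{s_i}-W\ge-CM\ge-pR-C$.

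Together with the upper bound on $e$, this proves (c). Letting $L\to\infty$ completes (a). Parts (a) and (b) also give

$$\varepsilon^{-2}H_I+N_I\le C(\mathcal E_I+C\ell).\tag{11}$$

*Part (d).* Among all lengths between 1 and a given bound, take one for which the lowest eigenvalue of $\mathcal E_I$ is smallest. If this length is at most 3, use (c).

Otherwise, in the lowest eigenstate each end piece of length 1 has $\langle\mathcal E\rangle\le0$, since removing it cannot lower the minimum. By (11), $\langle\varepsilon^{-2}H+N\rangle\le C$ on these pieces.

Apply particle loss there. It multiplies the one-body density matrix by $\chi_x\chi_y$, where $\chi$ falls to zero on the end blocks with slope $O(\varepsilon)$. This raises $\langle\mathcal E_I\rangle$ by at most $C$. Copies of the resulting state can be concatenated along the ladder, so its excess energy is nonnegative. ∎

Call an interval *sparse* if at most $c_1\ell$ of its blocks are in valley states, where $c_1$ is a small constant. On the sectors $N_I\le2c_1\ell$, part (a) gives $\mathcal E_I\ge c\ell$. Also, the number of particles outside valley states is at most $CH_I$. Combining these facts with (d) and (11), for $1\le\ell\le\varepsilon^{-2}$,

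$$\mathbb P(I\text{ is sparse})\le C(\langle\mathcal E_I\rangle+C)/\ell .\tag{12}$$

### B. Locating a domain wall

Walls might be extremely rare, so we must find them without spending much energy. We use soft measurements. Outcome $\alpha$ of such a measurement multiplies the state by a real function $g_\alpha$, and $\sum_\alpha g_\alpha^2=1$.

**Lemma 3.** Let the $g_\alpha$ be functions of at most five sums $\sum_jw_jm_j$. Here $m_j$ is a fixed combination of $n_j^0$ and $n_j^\pi$ with coefficients bounded by one. Each $w$ is supported inside $I$, with $|w_j|\le1$ and $|w_{j+1}-w_j|\le\varepsilon$. If the vector $(g_\alpha)$ has Lipschitz constant $\mathfrak l$, the measurement raises the mean excess energy by at most $C\mathfrak l^2\langle\varepsilon^{-2}H_I+N_I\rangle$.

*Proof.* The change of $h_j$ is $-\Xi/2$, where $\Xi=\sum_\alpha[g_\alpha,[g_\alpha,h_j]]$. Fix the states of all other blocks. Then $\|\Xi\|\le C\mathfrak l^2$.

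For each of the three kernel vectors $\varphi$ of $h_j$ we have $g_\alpha\varphi=c_\alpha\varphi+r_\alpha$, with $\sum\|r_\alpha\|^2\le C\mathfrak l^2\varepsilon^2$. For the vacuum, $r_\alpha=0$. Since $h_j\varphi=0$,

$$\|\Xi\varphi\|\le C\mathfrak l^2\varepsilon,\qquad\langle\varphi',\Xi\varphi\rangle=-2\sum_\alpha\langle r'_\alpha,h_jr_\alpha\rangle .$$

Hence $\pm\Xi\le C\mathfrak l^2(h_j+\varepsilon^2N_{\{j\}})$. The change of $v_j$ is bounded by $C\mathfrak l^2N_{\{j\}}$. Sum over $j$. ∎

**Lemma 4.** For large $R$, depending on $\vartheta$, there is $R'$ such that the following holds for small $\varepsilon$. Suppose an ergodic ground state has $\langle n_j^s\rangle\ge\vartheta\varepsilon$ for both $s$. Then there are soft measurements in a finite region that raise the mean excess energy by at most $C_\vartheta R^{-1/3}$.

Their outcomes select disjoint intervals $I^-,J,I^+$, in this order and within a total length $3R'$. The windows $I^\pm$ have length $8R$, and each is assigned a valley.

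With probability at least $1/3$ the outcome is *good*. This means that the conditional state has $\mathbb P(W_J\ge1)\ge1/2$ and, in both windows,

$$\langle\varepsilon^{-2}H_I+N_I\rangle\le R^{3/2},\qquad\langle\varepsilon^{-2}\Pi_I\rangle\le R^{-1},\qquad\langle N^\times\rangle\le R^{-1/6}.\tag{13}$$

Here $N^\times$ counts the blocks in the central half of the window that are in the valley opposite to the assigned one.

*Proof.* The region initially has mean excess zero. Suppose the accumulated cost is at most one. Applying Lemma 2(d) to the rest of the region shows that any subinterval chosen from the outcomes has mean excess at most $C$. So (11), (12) and Lemma 2(c) apply to such a subinterval on average. We leave margins of length $2R'$ at the ends of the region.

*The search.* For dyadic $q$ and $y\in q\mathbb Z$, put

$$Z_{q,y}=\frac1q\sum_j\Big(1-\frac{|j-y|}q\Big)_+\Big(\frac{n_j^0}{\langle n^0_j\rangle}-\frac{n_j^\pi}{\langle n^\pi_j\rangle}\Big).$$

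Let $d_{q,y}$ be the distance from zero to the segment joining $Z_{q,y}$ and $Z_{q,y+q}$. By ergodicity, we can start from a scale at which $\mathbb E\,d_{q,0}\le R^{-1/3}$.

The triangular weights satisfy

$$Z_{q,y}=\tfrac14Z_{q/2,\,y-q/2}+\tfrac12Z_{q/2,\,y}+\tfrac14Z_{q/2,\,y+q/2}.$$

So four consecutive segments at scale $q/2$ cover the segment at scale $q$, and one of them has no larger $d$. Select one of the four by a measurement with $g_\alpha^2\propto\exp(-\ell^{1/3}d_\alpha)$, where $\ell=4\varepsilon q$.

The mean of $d$ increases by at most $\ell^{-1/3}\ln4$. The Lipschitz constant is at most $C_\vartheta\ell^{-2/3}$, so the cost is at most $C_\vartheta\ell^{-1/3}$. Repeat until $R/2<\ell\le R$. Both series are geometric. The total cost and the final mean of $d$ are therefore at most $C_\vartheta R^{-1/3}$.

Let $J$ be the support of the last two weights. If $W_J=0$, both values of $Z$ have the same sign, and the smaller modulus is $d$. By (11), $\langle n_j^s\rangle\le C\varepsilon$. The central half of the corresponding weight then contains at most $CRd$ blocks in valley states. So either $d\ge c$ or this central half is sparse, and

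$$\mathbb P(W_J=0)\le C_\vartheta R^{-1/3}.$$

*The windows.* On each side of $J$ take a stretch of length $R'$. Divide it into windows of length $8R$ and choose one uniformly at random. Lemma 2(c), applied to the stretch, gives

$$\mathbb E(W_I+\varepsilon^{-2}\Pi_I)\le CR/R' .$$

Next measure $Z=\sum_jw_j(n_j^0-n_j^\pi)$, where $w\ge0$ is supported in $I$ and equals one on its central half. Use two outcomes, with valley $0$ excluded for $Z\le-R^{2/3}$ and valley $\pi$ excluded for $Z\ge R^{2/3}$. The cost is at most $CR^{-1/3}$. All the measurements commute with $W_I$, $\Pi_I$ and $N_I$, and so leave their distributions unchanged.

If $W_I=0$ and $N^\times>0$, then $N^\times\le|Z|<R^{2/3}$ and the central half is sparse. Thus (12) gives

$$\mathbb EN^\times\le\mathbb E\big[N_I\mathbf 1_{W_I\ge1}\big]+CR^{-1/3}.$$

Lemma 2(b) with $B=R^2$ gives $N_I\mathbf 1_{N_I>C_R}\le2R^{-2}\varepsilon^{-2}H_I$. The first term is therefore at most $C_R/R'+C/R$.

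Choose $R'$ large. By Markov's inequality, (13) fails with probability at most $CR^{-1/6}$. The conditional probability of $W_J\geq1$ is below $1/2$ with probability at most $C_\vartheta R^{-1/3}$. ∎

The same proof applies when disjoint regions are measured simultaneously and we condition on all their outcomes.

### C. Cutting and mirroring

Number the sites $x$ along the zig-zag and apply the Jordan-Wigner transformation. Then $H_0$ becomes the same quadratic form in fermions $c_x$, plus terms $\mathcal V_x\propto c_x^\dagger n_{x+1}c_{x+2}+\text{H.c.}$ These obey

$$|\langle\mathcal V_x\rangle|\le C\langle n_xn_{x+1}+n_{x+1}n_{x+2}\rangle .\tag{14}$$

We work with states that commute with $N$, and write the fermionic one-body density matrix as $\sum_\psi|\psi\rangle\langle\psi|$. The quadratic part of $H_0$ then has expectation $\sum_\psi\|\mathcal A\psi\|^2$, where $\mathcal A$ is the one-particle map given by the $A_i$ and $B_i$.

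*Filtering.* Consider a window that satisfies (13), with assigned valley $s$. Let $\mathsf T$ be the shift by one cell and put $D=(1-e^{is}\mathsf T)/2$, which annihilates $u_s$. Take a function $0\le g\le1$ of the cell with slope $O(\varepsilon/R)$. It equals one on the central length $2R$ and vanishes outside the central length $3R$. Define

$$F=1-D^\dagger gD,\qquad 0\le F\le1 .$$

Replacing $c$ by $Fc$ in all normal-ordered correlations defines a new state. This loss process acts only inside the window.

**Lemma 5.** Filtering raises the excess energy by at most $CR^{-1/6}$. Afterwards, on the central length $R$,

$$\langle N\rangle\le CR^{3/2},\qquad\sum_x\langle n_xn_{x+1}\rangle\le\frac{C\varepsilon^2}R,\qquad\sum_\psi\big(\|\mathcal A\psi\|^2+\|D\psi\|^2\big)\le C_R\varepsilon^2 .\tag{15}$$

*Proof.* $F$ has a range of one cell, so each new $c_xc_{x+1}$ is a combination of pairs at most five sites apart. These pairs are controlled by $\Pi_I$. This gives the second bound in (15), in fact on the whole window. By (14), the terms $\mathcal V_x$ change the excess by at most $C/R$.

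Locally, $\|D\psi\|^2$ is bounded by a multiple of $\|\mathcal A\psi\|^2$ plus the weight in the opposite valley. So on the support of $g$, before filtering,

$$\sum_\psi\|D\psi\|^2\le C\langle N^\times+H_I\rangle\le CR^{-1/6}.$$

The one-body operator $v$ commutes with $F$. Its change is therefore bounded by $C(1-F)$, whose expectation is at most $CR^{-1/6}$.

Since $\mathcal A$ commutes with $D$,

$$\mathcal AF=F\mathcal A-D^\dagger[\mathcal A,g]D,\qquad [\mathcal A,g]=O(\varepsilon/R).$$

By the Cauchy-Schwarz inequality, the quadratic part of $H_0$ raises the excess by at most $CR^{3/4}R^{-1}R^{-1/12}=CR^{-1/3}$.

Finally, where $g=1$, the operator $DF$ contains the factor $1-\mathsf T^2$. This annihilates both zero modes, so $\|DF\psi\|$ is locally bounded by $C\|\mathcal A\psi\|$. The remaining bounds follow from (13). ∎

*Mirroring.* Let $x_1<x_2$ be the centres of two filtered windows, chosen at the first sites of blocks. Reflection about either centre is a symmetry of the ladder.

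Choose a function $\chi$ that rises from 0 to 1 across the central length $R$ around $x_1$, and falls back to 0 around $x_2$. Take it with slope $O(\varepsilon/R)$ and with $\chi_{x_i+y}^2+\chi_{x_i-y}^2=1$ on these two ramps.

Define $\mathcal E[\chi]$ as the expected excess energy with the following weights. Each bosonic one-body term between sites $x$ and $y$ is multiplied by $\chi_x\chi_y$. The constant $e$ is replaced by a total of $e\sum_x\chi_x^2/8$.

**Lemma 6.** For small $\varepsilon$ there is a state of the infinite ladder with period $2(x_2-x_1)$ and excess energy per period at most $2\mathcal E[\chi]+C/R$. Once in each period it agrees with the given state between the two windows.

*Proof.* Take independent fermionic copies of the state and of $\chi$, placed by repeated reflection about $x_1$ and $x_2$. Then $\sum_m(\chi^{(m)}_x)^2=1$, so the operators

$$c_x=\sum_m\chi_x^{(m)}c_x^{(m)}$$

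obey the canonical anticommutation relations. They define the new state. Its quadratic energy is the sum of the weighted quadratic energies of the copies. Away from the ramps, the terms $\mathcal V_x$ are also unchanged.

By (14) and (15), it remains to bound $\sum_x\langle n_xn_{x+1}\rangle$ on a ramp in the new state. Two copies overlap there, with weights $\chi$ and $\chi'$. Pairs taken from the same copy contribute at most $C\varepsilon^2/R$. Pairs taken from different copies contribute

$$\sum_x\sum_{\psi,\psi'}\big|\chi_{x+1}\chi'_x\,\psi_{x+1}\psi'_x-\chi_x\chi'_{x+1}\,\psi_x\psi'_{x+1}\big|^2 .\tag{16}$$

Both copies carry the same valley $s$, because the reflection preserves $u_s$. On two neighbouring blocks, write each orbital as a multiple of $u_s$ plus a remainder. The remainder is bounded by the local norms of $\mathcal A\psi$ and $D\psi$. By (15), the remainders have total weight at most $C_R\varepsilon^2$.

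The product of the two $u_s$ parts cancels in (16), up to a factor $O(\varepsilon)$ from the slopes of the weights. Moreover, the density at any site is at most $C_R\varepsilon$. This follows from (15) and the inequality

$$|f_j|^2\le\frac2q\sum|f|^2+2q\sum|\nabla f|^2$$

for the mode amplitudes on $q\sim R/\varepsilon$ blocks.

Hence (16) is at most $C_R\varepsilon^3$, and it contributes at most $C_R\varepsilon$ to the excess. ∎

### D. Finite densities

*Proof of Theorem 1(a).* The constants are chosen in the order $R$, $R'$, $L$, $\varepsilon$. Suppose an ergodic ground state violates the claim.

Restrict it to $Q$ consecutive regions as in Lemma 4, and average over the global phase. Measure in every region. The mean excess energy is then at most $C_\vartheta QR^{-1/3}$.

Fix an outcome with $Q_g$ good regions and filter their $2Q_g$ windows. This costs at most $CQ_gR^{-1/6}$. Cut at the centres of these windows, using weights $\chi_m$ with $\sum_m\chi_m^2=1$. On the ramps,

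$$1-\sum_m\chi_{m,x}\chi_{m,y}=\tfrac12\sum_m(\chi_{m,x}-\chi_{m,y})^2=O(\varepsilon^2/R^2)$$

for sites joined by a hopping term. So the total excess differs from $\sum_m\mathcal E[\chi_m]$ by at most $CQ_gR^{-1/2}$. We bound the pieces in turn.

- The two outermost pieces contribute at least $-C_R$, by Lemma 2(d) and the bounds on their windows.

- Every other piece can be mirrored by Lemma 6. No periodic state has energy per block below $e$, so $\mathcal E[\chi_m]\ge-C/R$.

- Each of the $Q_g$ pieces containing an interval $J$ gives a mirrored state of period at most $6R'$. This state has on average at least half a wall per period. Apply Lemma 2(c) to $P$ periods, where $C/P\le c/4$ and $L=6PR'$. The excess per period is at least $c/4$, so $\mathcal E[\chi_m]\ge c/8-C/R$.

The excess before filtering was therefore at least $Q_g(c/8-CR^{-1/6})-C_R$. Average over the outcomes, use $\mathbb EQ_g\ge Q/3$, and let $Q\to\infty$. We obtain

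$$c/24\le C_\vartheta R^{-1/6},$$

which is false for large $R$. ∎

*Proof of Theorem 1(b).* By (11), a ground state has $\langle h_j\rangle=O(\varepsilon^3)$. Hence

$$\langle v_j\rangle=\nu_0\langle n_j^0\rangle+\nu_\pi\langle n_j^\pi\rangle+O(\varepsilon^2).$$

Use this state as a trial state at nearby values of $(\nu_0,\nu_\pi)$. Lemma 2(a) shows that every limit point of $(\langle n_j^0\rangle,\langle n_j^\pi\rangle)/4\varepsilon$ is a subgradient of $p=\max(p_0,p_\pi)$.

For $\nu<\nu_c$ the only subgradient is $(0,\rho_\pi)$. For $\nu>\nu_c$ it is $(\rho_0,0)$. This proves the last statement of (b). At $\nu_c$ the subgradients fill the segment between these two points. By part (a), ergodic ground states can approach only its ends.

At fixed $\tau$, the ground-state fillings form an interval that is monotone in $\nu$ and has a closed graph. Let $\nu_*$ be a value at which this interval contains $\varepsilon(\rho_0+\rho_\pi)/4$, with the densities evaluated at $\nu_c$. Then $\nu_*\to\nu_c$.

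The ends $n_\pm$ of the interval at $\nu_*$ are attained by extreme, hence ergodic, ground states. They lie on opposite sides of the chosen filling. Therefore $n_-/\varepsilon\to\rho_\pi/2$ and $n_+/\varepsilon\to\rho_0/2$.

At $\nu_c$ we have $\rho_s=1/(\pi\sigma_s\sqrt{\sigma_\pi-\sigma_0})$. This gives (5), and in particular $n_+>n_-$ for all small $\varepsilon$. ∎

At a filling strictly between $n_-$ and $n_+$, every invariant state of lowest energy is a ground state for $\nu_*$. It therefore decomposes into ergodic states whose fillings are $n_-+o(\varepsilon)$ or $n_++o(\varepsilon)$. The two valleys separate.

## V. THE SAWTOOTH CHAIN

At $\delta=0$, Eq. (2) holds with $B_i=0$ and the band is flat at $\tau_c=1/\sqrt2$. The known localized states [14] settle the order of the transition directly.

**Proposition.** For every filling $0<n<1/4$, the $\tau$ derivative of the ground-state energy per cell drops at $\tau_c$ by at least $\frac{16}{15}\min(2n,1-4n)$.

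*Proof.* Put $L_i^\dagger=a_i^\dagger+\tau(b_{i-1}^\dagger+b_i^\dagger)$. All $A_i$ annihilate any product of such states, or of their linear combinations, with disjoint supports.

Place $m=\min(2n,1-4n)$ particles per cell in states $L_i^\dagger\pm L_{i+1}^\dagger$, all with the same sign. Place the others in single states $L_i^\dagger$. This uses $4n+m\le1$ sites of leg B per cell, so the states fit. At $\tau_c$ the weight on leg B is $3/5$ for the plus sign and $1/3$ for the minus sign.

By (2), both trial states have energy $-2\tau N+\Delta\langle N_B\rangle$, which is the exact ground-state energy at $\tau_c$. The ground-state energy is concave in $\tau$, and $\Delta'(\tau_c)=4$. Its left and right derivatives therefore differ by at least $4m(3/5-1/3)=16m/15$ per cell. ∎

## VI. SUMMARY

For all $-1<\delta<0$, the low-density transition between the two single-valley phases of the π-0 RRT ladder is of first order. The discontinuity holds at fixed nonzero density, and its position and size are given to leading order by (5). In this region of the phase diagram there is no 2SF with comparable populations in the two valleys. For the sawtooth chain the transition at the flat band is of first order at all fillings below 1/4.

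The proof gives no numerical value for $\tau_1$, and it does not determine the correlation functions of the two phases. It is compatible with the 2SF found at fillings $n\ge0.1$ in Ref. [4], but then the first-order line must give way to that phase at some lower density.

Separated domains are also expected to show momentum peaks from both valleys. A more direct experimental signature is the density step in a trap, whose ratio tends to $[(3+\delta)/(1-\delta)]^{1/3}$.
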